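\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\Ps}{\mathsf P}
\newcommand{\Es}{\mathsf E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\nn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step} $#1^\circ$ (\emph{#2}).}

\begin{document}
\title[Local probabilities for multitype GWP]{Local limit theorem and lower deviation probabilities for supercritical multitype Galton--Watson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
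\keywords{Multitype Galton--Watson process, local limit theorem, lower deviations, Cram\'er transform, Schr\"oder equation, varying environment}
\subjclass{Primary 60J80; Secondary 60F10}

\begin{abstract}
Let $Z_n$ be the vector of type counts of a supercritical Galton--Watson process with $d$ types. We prove a local limit theorem for $\PP(Z_n=k)$, $k\in\ZZ^d$, with no restriction on the spectrum of the primitive mean matrix. The limit is the joint density of the Kesten--Stigum martingale limits times a Gaussian factor. In the Schr\"oder case we then find the exact asymptotics of lower deviation probabilities in every direction of the open orthant. They contain a factor $e^{-I(k)}$, where $I$ is the support function of a convex set which is invariant under the logarithmic generating function. The remaining factors are determined by the dynamics on the boundary of this set. The proofs combine Cram\'er transforms along boundary orbits with concentration estimates in a varying environment.
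\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{On the growth of multitype processes}
Let $Z=(Z_n)_{n\ge0}$ be a Galton--Watson process with $d\ge1$ types. Populations are row vectors and arguments of generating functions are column vectors. Thus $\ell t$ is a scalar product, and $s^\ell=\prod_is_i^{\ell_i}$. We write $|\cdot|$ for the $\ell^1$-norm of a row and for the Euclidean norm of a column, and $\one$ for the column of ones. Vectors are compared coordinatewise, symmetric matrices as quadratic forms, and $A\asymp B$ means $cB\le A\le CB$ with positive constants $c,C$.

The law $\PP_\ell$ refers to $Z_0=\ell$, and $\PP_i$ to $Z_0=e_i$. Put $f_n(s):=(\EE_is^{Z_n})_i$ and $f:=f_1$. Let $M$ be the mean matrix and $q$ the vector of extinction probabilities. We always assume:
\begin{itemize}
\item[(A1)] $M$ is primitive with Perron root $\rho>1$, and $\EE_i|Z_1|^p<\infty$ for all $i$, where $p:=\max\{3,d\}$.
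\item[(A2)] For some $r\ge1$ and every $i$, the differences of the points in the support of $Z_r$ under $\PP_i$ generate the group $\ZZ^d$.
\end{itemize}
Condition (A2) is aperiodicity. It is inherited by multiples of $r$, so we may also suppose that $\PP_i(|Z_r|\ge2)>0$ for all $i$.

Choose a real matrix $U=(U_+,U_-)$ with $|\det U|=1$ and $MU_\pm=U_\pm M_\pm$, where $M_+$ carries the eigenvalues of modulus $>\sqrt\rho$ and $M_-$ all others. (The block $U_-$ may be void.) We take a positive right Perron vector $u$ as the first column of $U_+$, and normalize the left Perron vector $v$ by $vu=1$. By the work of Kesten and Stigum (1966) \cite{KS1,KS2},
\[
X:=\lim_{n\to\infty}Z_nU_+M_+^{-n}
\]
exists in $L^2$. Its first coordinate $W$ satisfies $\rho^{-n}Z_n\to Wv$. The remaining coordinates $Z_nU_-$ are asymptotically Gaussian with covariance $W\rho^nS_n$, where
\[
S_n:=\sum_{j=0}^{n-1}\rho^{-j-1}(U_-M_-^j)^\top\Big(\sum_iv_i\Cov_iZ_1\Big)U_-M_-^j .
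\]
See also Janson (2004) \cite{Jan} and Kolesko and Sava-Huss \cite{KSH}.

\subsection{The local problem, purpose}
For one type the local behavior of $Z_n$ is well understood. Let $w$ be the density of $W$. Dubuc and Seneta (1976) \cite{DS} proved that
\begin{equation}\label{onetype}
\PP(Z_n=k)\sim\rho^{-n}w(k/\rho^n)
\end{equation}
if $k$ is of order $\rho^n$. Fleischmann and Wachtel (2007) \cite{FW} showed that in the Schr\"oder case \eqref{onetype} persists for all \emph{lower deviations} $k\to\infty$, $k=o(\rho^n)$. In the B\"ottcher case they obtained logarithmic bounds, which were later sharpened in \cite{FW2,AD}. With suitable norming, \cite{DS,FW} need only a finite mean.

Our purpose is to develop this theory for the vector $Z_n$. Two difficulties have no one-type counterpart. First, the law of $Z_n$ fills a thin ellipsoid whose axes grow at different rates, and it may be non-Gaussian along several of them. Second, a population $k$ has a direction as well as a size. Prescribing an atypical direction can alter the reproduction in arbitrarily early generations.

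\subsection{Multitype deviations in the literature}
Athreya and Vidyashankar (1995) \cite{AV} found the decay rate of $f_n(s)$ for $q=0$ and applied it to large deviations of ratios. Jones (2004) \cite{Jon} described the tails of the scalar variable $W$. Densities of martingale limits belonging to other eigenvalues were studied in related models, for instance in \cite{CPS,DM}. The work closest to ours is the preprint of Tan (2025) \cite{Tan}. It treats normal and lower deviations of multitype processes in both cases, and gives decay rates parallel to the one-type theorems of \cite{FW}. We do not use its results.

We are not aware of an earlier local limit theorem which resolves all $d$ scales of $Z_n$. Nor do we know of an earlier appearance of the direction-dependent factors found below. These factors show that for $d\ge2$ not even the order of $\PP(Z_n=k)$ is determined by $n$ and $|k|$.

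From \cite{FW} we take the idea of cutting the process at the last time at which it is still of bounded size, and of bounding the remaining part exponentially in the number of ancestors. Our Fourier estimate follows the backward iteration of \cite{DS}. For one type, Cram\'er transforms viewed as inhomogeneous branching processes appear in \cite{AD}.

\subsection{Normal deviations}
Let $\nn(\,\cdot\,;\Sigma)$ be the centered Gaussian density with covariance $\Sigma$ (equal to $1$ in dimension zero). The number of lattice points over which $Z_n$ spreads is of order
\[
c_n:=|\det M_+|^n\det(\rho^nS_n)^{1/2}.
\]

\begin{theorem}[\textbf{Local limit theorem}]\label{T1}
For every $\ell\ne0$, the law of $X$ under $\PP_\ell$ has a continuous density $g_\ell$ on the half-space $\{y:y_1>0\}$. For every $\eps>0$, uniformly in $k\in\ZZ^d$ with $ku\ge\eps\rho^n$,
\[
\PP_\ell(Z_n=k)=|\det M_+|^{-n}\,g_\ell\big(kU_+M_+^{-n}\big)\,\nn\big(kU_-;(ku)S_n\big)+o(c_n^{-1})
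\]
as $n\to\infty$.
\end{theorem}

The theorem holds in the Schr\"oder and in the B\"ottcher case. Complex eigenvalues, Jordan blocks and eigenvalues of modulus $\sqrt\rho$ are allowed. We abbreviate $g_i:=g_{e_i}$.

\subsection{Lower deviations near the Perron direction}
We use the following form of the Schr\"oder condition. It corresponds to $\PP(Z_1=1)>0$ for one type, and it allows both $q=0$ and $q\ne0$.
\begin{itemize}
\item[(S)] For some $r\ge1$ we have $\PP_i(Z_r=e_j)>0$ for all $i,j$.
\end{itemize}
Passing to a multiple, we fix one $r$ for (A2) and (S). The Jacobian $Df(q)$ is then primitive, with Perron root $\gamma\in(0,1)$ and right Perron vector $b>0$. Moreover, for each \emph{fixed} $k\ne0$ the limit
\begin{equation}\label{nu}
\nu_k:=\lim_{n\to\infty}b_i^{-1}\gamma^{-n}\,\PP_i(Z_n=k)
\end{equation}
exists and does not depend on $i$ (Lemma~\ref{L.Schr}).

\begin{theorem}[\textbf{Perron direction}]\label{T2}
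Assume \textup{(S)}. Let $k=k_n\in\ZZ^d$ satisfy $ku\to\infty$ and $ku=o(\rho^n)$, and put $m:=\lfloor\log_\rho ku\rfloor$. If $kU_+M_+^{-m}$ and $kU_-(\rho^mS_m)^{-1/2}$ stay bounded, then
\[
\PP_i(Z_n=k)\ \sim\ |\det M_+|^{-n}\,g_i\big(kU_+M_+^{-n}\big)\,\nn\big(kU_-;(ku)S_m\big)\ \sim\ b_i\gamma^n\nu_k .
\]
\end{theorem}

The hypothesis says that $k$ would be a normal deviation at time $m$. For $d=1$ we recover \eqref{onetype}.

\subsection{Lower deviations in an arbitrary direction}\label{SS.dir}
Here we also need a Cram\'er condition. It holds, for instance, for bounded, Poisson and negative binomial offspring.
\begin{itemize}
\item[(C)] The set $\{t\in\mathbb R^d:\EE_ie^{Z_1t}<\infty\text{ for all }i\}$ is open.
\end{itemize}
Put $\Lambda_i(t):=\log\EE_ie^{Z_rt}$. The map $\Lambda=(\Lambda_i)_i$ again has an open domain, and its iterates are $\Lambda^j(t)=(\log\EE_ie^{Z_{rj}t})_i$. The \emph{Cram\'er transform} with parameter $t$ is the offspring law
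\[
p_i^t(\ell):=e^{\ell t-\Lambda_i(t)}\,\PP_i(Z_r=\ell).
\]
Let $M(t)=D\Lambda(t)$ be its mean matrix and $V_i(t)$ the covariance matrix of $p_i^t$. Write $V(\kappa,t):=\sum_i\kappa_iV_i(t)$ for a row vector $\kappa$. The central objects are
\[
K:=\Big\{t\in\mathbb R^d:\ \sup_{j,i}\,(\Lambda^j(t))_i<\infty\Big\},\qquad I(k):=\sup_{t\in K}kt .
\]

\begin{proposition}[\textbf{Boundary orbits}]\label{P.K}
Assume \textup{(S)} and \textup{(C)}.

\textup{(a)} $K$ is closed, convex and bounded above, and $\Lambda(\partial K)\subset\partial K$.

\textup{(b)} Each $t_0\in\partial K$ has an outer normal $\kappa_0\ge0$, unique up to a positive factor. It determines unique outer normals $\kappa_j$ at $t_j:=\Lambda^j(t_0)$ with
\begin{equation}\label{kappa}
\kappa_j=\kappa_{j+1}M(t_j),\qquad j\ge0 .
\end{equation}
If $t_0$ ranges over a compact set, then so do all $t_j$, and $|\kappa_{j+l}|\le C\lambda_0^{-l}|\kappa_j|$ with constants $C$ and $\lambda_0>1$.

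\textup{(c)} For $k>0$ the supremum $I(k)$ is attained at a unique point $t(k)\in\partial K$. We have $I(k)>0$ unless $k$ is a multiple of $v$, in which case $t(k)=0$.
\end{proposition}

Given $k>0$, we take $t_0:=t(k)$ and $\kappa_0:=k$. One may think of $\kappa_j$ as the population $rj$ generations before the end, and of $t_j$ as the transform which leads from $\kappa_{j+1}$ to $\kappa_j$. Put $D_j:=M(t_{j-1})\cdots M(t_0)$, $D_0:=\Id$, and
\[
a=a(k):=\min\{j:|\kappa_j|\le1\},\qquad
\Sigma(k):=\sum_{j=0}^{a-1}D_j^\top V(\kappa_{j+1},t_j)D_j .
\]

Already for one type, $\nu_k$ oscillates around a power of $k$. For several types the role of the phase is played by the end of the orbit. Fix a closed cone $\mathcal C\subset(0,\infty)^d\cup\{0\}$. We shall see that every sequence $k\to\infty$ in $\mathcal C$ has a subsequence along which, for every $j\ge0$,
\begin{equation}\label{phase}
\kappa_a\to\bar\kappa,\qquad t_{a-1-j}\to\bar\sigma_j,\qquad D_{a-j}\,\Sigma(k)^{-1/2}\to A_j .
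\end{equation}
Let $\bar Y$ be the branching process whose generation $j$ reproduces according to $p^{\bar\sigma_j}$. Put $\bar\kappa^{(j)}:=\bar\kappa M(\bar\sigma_0)\cdots M(\bar\sigma_{j-1})$ and
\begin{equation}\label{XW}
\bar X:=\lim_j\bar Y_jA_j,\qquad \bar W:=\lim_j|\bar Y_j|/|\bar\kappa^{(j)}|,
\end{equation}
\[
\Gamma:=\Id-\sum_{j\ge0}A_{j+1}^\top V(\bar\kappa^{(j)},\bar\sigma_j)A_{j+1}.
\]
Let $\bar g_\ell$ be the density of $\bar X+\bar W^{1/2}\mathcal N\,\Gamma^{1/2}$ for $\bar Y_0=\ell$, where $\mathcal N$ is an independent standard normal row vector. The limits exist, and $\bar g_\ell$ exists and is continuous near $\bar\kappa A_0$, by Proposition~\ref{P.lim}.

\begin{theorem}[\textbf{Arbitrary direction}]\label{T3}
Assume \textup{(S)} and \textup{(C)}. Let $k\in\mathcal C\cap\ZZ^d$ with $|k|\to\infty$ and $n-ra(k)\to\infty$. Then
\[
\PP_i(Z_n=k)\ \sim\ b_i\gamma^n\nu_k\ =\ b_i\,\Phi(k)\,\frac{\gamma^{\,n-ra(k)}\,e^{-I(k)}}{\sqrt{\det\Sigma(k)}}\,,
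\]
where $\Phi(k)$ is bounded away from $0$ and $\infty$. Along every sequence satisfying \eqref{phase},
\[
\Phi(k)\to\sum_{\ell\ne0}\nu_\ell\,e^{\ell\Lambda(\bar\sigma_0)}\,\bar g_\ell(\bar\kappa A_0).
\]
\end{theorem}

The condition $n-ra(k)\to\infty$ says that $|k|$ is of smaller order than the mean size, at time $n$, of the process transformed along the orbit of $t(k)$. Since $a(k)=O(\log|k|)$, it holds whenever $|k|\le e^{\eps n}$ with a small fixed $\eps>0$.

The formula becomes explicit if the orbit settles down. Call a fixed point $t_*\in\partial K$ of $\Lambda$ \emph{attracting} if all eigenvalues of $M(t_*)$ other than its Perron root $\rho_*$ have modulus less than $1$. Let $u_*$ be a positive right Perron vector of $M(t_*)$, and define $\alpha_*$ by $\gamma^r=\rho_*^{-\alpha_*}$. If $t_j\to t_*$, put $\chi(k):=\lim_j\rho_*^j\kappa_ju_*$. Let $H(k)$ be the quadratic form $\sum_{j\ge0}D_j^\top V(\kappa_{j+1},t_j)D_j$ on the hyperplane $k^\perp:=\{\theta:k\theta=0\}$. Both $\chi$ and $H$ are homogeneous of degree one in $k$.

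\begin{corollary}[\textbf{Attracting fixed points}]\label{C1}
Assume \textup{(S)} and \textup{(C)}. Let $t_*$ be attracting, and suppose that $\Lambda^j(t(k))\to t_*$ for all non-zero $k\in\mathcal C$. There is a continuous positive function $\Psi$ with $\Psi(\rho_*x)=\Psi(x)$ such that, for $k\in\mathcal C\cap\ZZ^d$ with $|k|\to\infty$ and $|k|=o(\rho_*^{n/r})$,
\[
\PP_i(Z_n=k)\ \sim\ b_i\gamma^n\,\frac{\chi(k)^{\alpha_*}\,\Psi(\chi(k))\,e^{-I(k)}}{(2\pi)^{(d-1)/2}\,|k^\top|\,\sqrt{\det H(k)}}\,.
\]
\end{corollary}

\begin{example}[\textbf{Two Poisson types}]
Let $\rho>1$ and $0<\lambda<\rho$. Each individual has independent Poisson numbers of children of its own and of the other type, with means $(\rho+\lambda)/2$ and $(\rho-\lambda)/2$. Here $r=1$. In the coordinates $t=(x+y,x-y)^\top$,
\[
\Lambda:\ (x,y)\mapsto\big(\rho(e^x\cosh y-1),\ \lambda e^x\sinh y\big).
\]
Since $(1,1)$ is normal to $K$ at $0$, we have $x\le0$ on $K$. By invariance also $e^x\cosh y\le1$ there. So the image of a point of $K$ has second coordinate of modulus at most $\lambda\tanh|y|$. If $\lambda<1$, all boundary orbits therefore tend to $0$, and Corollary~\ref{C1} applies with $t_*=0$ to every cone $\mathcal C$.

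Let $\lambda>1$ and parametrize $\partial K$ by $y$. The induced map is odd and bounded, has slope $\lambda$ at $0$, and is increasing because $M(t)$ is invertible. A fixed point with $y>0$ solves
\[
\log\frac{y}{\lambda\sinh y}=\rho\Big(\frac{y\coth y}{\lambda}-1\Big).
\]
The two sides are monotone in opposite directions, so there is exactly one such point. With $c=e^x\cosh y$ and $s=e^x\sinh y$, the characteristic polynomial of $M(t)$ takes at $1$ the value $(\rho c-1)(\lambda c-1)-\rho\lambda s^2$. At the fixed point this is negative, since $\lambda s=y$ and $y<\sinh y\cosh y$. As $\det M(t)>0$, the fixed point is attracting. Hence every direction off the diagonal is governed by one of two \emph{non-zero} fixed points. This change occurs at $\lambda=1$, below the Kesten--Stigum threshold $\lambda=\sqrt\rho$ of Theorem~\ref{T1}.\hfill$\Diamond$
\end{example}

We do not treat periodic offspring laws, lower deviations without (S), directions on the boundary of the orthant, or upper deviations of the transformed process.

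\section{Cram\'er transforms in a varying environment}

In this section $T$ is either $\{0\}$ or, under (C), a compact subset of the domain of $\Lambda$. An \emph{environment} is a sequence $\sigma=(\sigma_0,\dots,\sigma_{a-1})$ in $T$. Let $Y=(Y_j)_{j\le a}$, with law $\Ps_\ell$, be the branching process whose generation $j$ reproduces according to $p^{\sigma_j}$. If $\sigma_j=\Lambda^{a-1-j}(t)$, then the exponential weights telescope, and
\begin{equation}\label{cramer}
\PP_\ell(Z_{ra}=k)=e^{\ell\Lambda^a(t)-kt}\,\Ps_\ell(Y_a=k).
\end{equation}

Put $M_{j,l}:=M(\sigma_j)\cdots M(\sigma_{l-1})$, with $M_{j,j}:=\Id$. Let $N_{j,l}$ be the sum of its entries, and $N:=N_{0,a}$. We consider only \emph{admissible} environments, meaning that
\[
N_{j,l}\ge c_0\lambda_0^{\,l-j},\qquad 0\le j\le l\le a,
\]
for fixed $c_0>0$ and $\lambda_0>1$. The constants $c,C>0$ and $\eta\in(0,1)$ may change from line to line. They depend only on the offspring law, $T$, $c_0$ and $\lambda_0$. Segments of an admissible environment are admissible, so all estimates apply equally to processes started at a later time.

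\subsection{Basic estimates}
By (A2), each $p_i^t$ gives mass at least $c$ to every point of a fixed finite set whose differences generate $\ZZ^d$. Consequently, uniformly in $t\in T$, the entries of $M(t)$ lie in $[c,C]$, we have $V_i(t)\asymp\Id$, and
\begin{equation}\label{onestep}
\Big|\sum_\ell p_i^t(\ell)e^{\ii\ell\theta}\Big|\le1-c|\theta|^2,\qquad\theta\in[-\pi,\pi]^d .
\end{equation}
Also, the $p$-th moments are bounded, and an individual has at least two children with probability at least $c$.

It follows that all entries of $M_{j,l}$, $j<l$, are of order $N_{j,l}$, and that $N_{j,l}N_{l,m}\asymp N_{j,m}$. We shall use Birkhoff's contraction theorem \cite[Chapter~3]{Sen} in the following form. If $P$ is a product of $m\ge1$ matrices with entries in $[c,C]$, and $y,y'\ge0$ are non-zero rows, then the $d$ ratios $(yP)_i/(y'P)_i$ agree up to a factor $1+O(\eta^m)$. The same holds for columns.

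The shape of the law of $Y_a$ is described by the quadratic forms
\[
Q_j(\theta)=\theta^\top B_j\theta:=\sum_{l=j}^{a-1}N_{j,l}\,|M_{l+1,a}\theta|^2\quad(j<a),\qquad B_a:=\Id .
\]
Put $\Delta_j:=(\det B_j)^{-1/2}$ and $\|y\|_j^2:=yB_j^{-1}y^\top$, so that $|y\theta|\le\|y\|_jQ_j(\theta)^{1/2}$. We have
\begin{equation}\label{Q}
B_j\le CB_{j+1},\qquad |M_{j,a}\theta|^2\le CQ_j(\theta),\qquad cN_{0,j}B_j\le B_0\le CN_{0,j}^2B_j .
\end{equation}
Only the last inequality needs a comment. The terms of $Q_0$ with $l<j$ contribute at most $C\sum_{l<j}N_{0,l}N_{l,j}^2|M_{j,a}\theta|^2$. Here $N_{0,l}N_{l,j}^2\asymp N_{0,j}^2/N_{0,l}$, and $\sum_l1/N_{0,l}\le C$ by admissibility.

The vectors $\xi_l:=Y_{l+1}-Y_lM(\sigma_l)$ are martingale differences, and
\begin{equation}\label{mart}
Y_m=Y_jM_{j,m}+\sum_{l=j}^{m-1}\xi_lM_{l+1,m}.
\end{equation}
Hence, for every row $y\ge0$,
\begin{equation}\label{cov}
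\Sigma_j^y:=\sum_iy_i\Cov(Y_a\,|\,Y_j=e_i)=\sum_{l=j}^{a-1}M_{l+1,a}^\top V(yM_{j,l},\sigma_l)M_{l+1,a}\asymp|y|B_j .
\end{equation}

\begin{lemma}[\textbf{Moments}]\label{L.mom}
For a single ancestor and $m\le a$,
\[
\|Y_m\|_{L^p}\le CN_{0,m},\quad \Ps(|Y_m|\ge cN_{0,m})\ge c,\quad \|(Y_a-\Es Y_a)\theta\|_{L^p}\le CQ_0(\theta)^{1/2}.
\]
\end{lemma}

\begin{proof}
Given $Y_l$, the vector $\xi_l$ is a sum of $|Y_l|$ independent centered terms. The Marcinkiewicz--Zygmund inequality gives $\|\xi_l\|_{L^p}\le C\|Y_l\|_{L^p}^{1/2}$. By \eqref{mart}, the numbers $x_m:=\|Y_m\|_{L^p}/N_{0,m}$ therefore satisfy
\[
x_m\le C+C\sum_{l<m}(x_l/N_{0,l})^{1/2}\le C+C\max_{l<m}x_l^{1/2}.
\]
So they are bounded. The second claim follows from the Paley--Zygmund inequality. By the inequalities of Burkholder and Minkowski,
\[
\|(Y_a-\Es Y_a)\theta\|_{L^p}^2\le C\sum_l\|\xi_l\|_{L^p}^2|M_{l+1,a}\theta|^2\le CQ_0(\theta).\qedhere
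\]
\end{proof}

Let $R_j$ be the number of individuals of generation $j$ which have descendants in generation $a$, so that $R_a=|Y_a|$. These individuals form the \emph{reduced tree}. Let $\mathcal R_j$ be the $\sigma$-field generated by the reduced tree, with types, up to generation $j$. Given $\mathcal R_j$, the vector $Y_a$ is a sum of $R_j$ independent \emph{$j$-lines}. By a $j$-line we mean a vector distributed as $Y_a$ given $Y_j=e_i$ and $Y_a\ne0$, for some $i$.

By Lemma~\ref{L.mom}, all survival probabilities are at least $c$. Hence an individual of the reduced tree has at least two children in it with conditional probability at least $c$, and it always has one. On $\{R_0\ge1\}$, therefore,
\begin{equation}\label{bin}
R_j\ \text{ stochastically dominates }\ 1+\mathrm{Bin}(j,c),\ \text{ given }\mathcal R_0 .
\end{equation}
Applied with $m$ in place of $a$, this gives for a single ancestor
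\begin{equation}\label{small}
\Es\big[z^{|Y_m|};Y_m\ne0\big]\le\big(1-c(1-z)\big)^m,\qquad0\le z\le1,\ m\le a .
\end{equation}

Let $\varphi_j(\theta)$ and $\pi_j$ be the columns with entries $\Es(e^{\ii Y_a\theta}|Y_j=e_i)$ and $\Ps(Y_a=0|Y_j=e_i)$. By Lemma~\ref{L.mom} and Taylor's formula, for small $Q_j(\theta)$,
\begin{equation}\label{taylor}
\varphi_{j,i}(\theta)=\exp\Big[\ii e_iM_{j,a}\theta-\tfrac12\theta^\top\Sigma_j^{e_i}\theta+O\big(Q_j(\theta)^{3/2}\big)\Big].
\end{equation}

\begin{lemma}[\textbf{Characteristic functions}]\label{L.cf}
There is $\beta>0$ such that for $\theta\in[-\pi,\pi]^d$, $j<a$ and all $i$,
\[
|\varphi_{j,i}(\theta)|\le1-c\min\{Q_j(\theta),1\},\qquad|\varphi_{j,i}(\theta)-\pi_{j,i}|\le C\big(1+Q_j(\theta)\big)^{-\beta}.
\]
\end{lemma}

\begin{proof}
By \eqref{cov} and \eqref{taylor} there is $\eps_0>0$ such that both claims hold if $Q_j(\theta)\le\eps_0$. It remains to treat $j=0$ and $Q_0(\theta)>\eps_0$. We claim that there is $m<a$ with
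\[
Q_m(\theta)\le C\qquad\text{and}\qquad\max_i|\varphi_{m,i}(\theta)|\le1-c .
\]
If $Q_{a-1}(\theta)=d|\theta|^2>\eps_0$, take $m=a-1$ and use \eqref{onestep}. Otherwise take the smallest $m$ with $Q_m(\theta)\le\eps_0$. Then $m\ge1$, and $Q_m(\theta)\ge\eps_0/C$ by \eqref{Q}, which proves the claim.

Now $\varphi_{0,i}(\theta)=\Es_i\,\varphi_m(\theta)^{Y_m}$ and $\pi_{0,i}=\Es_i\,\pi_m^{Y_m}$, and also $\pi_m\le(1-c)\one$. Thus $|\varphi_{0,i}(\theta)|\le1-c\,\Ps_i(Y_m\ne0)$, which gives the first bound. By \eqref{small},
\[
|\varphi_{0,i}(\theta)-\pi_{0,i}|\le2\,\Es_i\big[(1-c)^{|Y_m|};Y_m\ne0\big]\le2\eta^m .
\]
Since $Q_0(\theta)\le C^{m+1}$ by \eqref{Q}, the second bound follows.
\end{proof}

\subsection{Concentration and smoothness}
Fix an integer $L$ with $2\beta L>d+1$. Let $S$ be a sum of at least $L$ independent $j$-lines. By Lemma~\ref{L.cf} its characteristic function is at most $C(1+Q_j(\theta))^{-\beta L}$ in modulus. Fourier inversion gives, for all $k,k'\in\ZZ^d$,
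\begin{equation}\label{lines}
\Ps(S=k)\le C\Delta_j,\qquad|\Ps(S=k)-\Ps(S=k')|\le C\Delta_j\|k-k'\|_j .
\end{equation}
For $j=a$ these bounds are trivial. The next result removes the need for many lines.

\begin{proposition}[\textbf{Local regularity}]\label{P.reg}
For $\eps>0$ there are a constant $C_\eps$ and a function $\omega_\eps$ with $\omega_\eps(0+)=0$ such that, for all $\ell$ and all $k,k'\in\ZZ^d$ with $|k|,|k'|\ge\eps N\ge2L$,
\begin{align}
\Ps_\ell(Y_a=k)&\le C_\eps\,\Delta_0\min\big\{1,\ e^{|k|/N-c|\ell|}\big\},\label{upper}\\
|\Ps_\ell(Y_a=k)-\Ps_\ell(Y_a=k')|&\le\Delta_0\,\omega_\eps(\|k-k'\|_0).\label{equi}
\end{align}
\end{proposition}

\begin{proof}
Put $\tau:=\min\{j:R_j\ge2L\}$. On $\{Y_a=k\}$ we have $\tau\le a$.

Let $j\ge1$. On $\{\tau=j\}$, split the $j$-lines into two groups of at least $L$ members each. If $Y_a=k$, one group has total size at least $|k|/2$. Applying \eqref{lines} to the other group, we get
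\[
\Ps(Y_a=k\,|\,\mathcal R_j)\le C\Delta_j\,\Ps\big(|Y_a|\ge|k|/2\,\big|\,\mathcal R_j\big).
\]
On $\{\tau\ge j\}\in\mathcal R_{j-1}$, the vector $Y_a$ is a sum of fewer than $2L$ lines started at time $j-1$. Lemma~\ref{L.mom} and Markov's inequality give there
\[
\Ps\big(|Y_a|\ge|k|/2\,\big|\,\mathcal R_{j-1}\big)\le C(N_{j-1,a}/|k|)^d\le C_\eps N_{0,j}^{-d}.
\]
Further, $\Delta_j\le CN_{0,j}^d\Delta_0$ by \eqref{Q}, and $\Ps(\tau\ge j\,|\,\mathcal R_0)\le C\eta^j$ on $\{R_0\ge1\}$ by \eqref{bin}. Altogether,
\begin{equation}\label{late}
\Ps(Y_a=k,\ \tau=j\,|\,\mathcal R_0)\le C_\eps\Delta_0\,\eta^j,\qquad j\ge1 .
\end{equation}

Fix $J$. On $\{\tau\le J\}$ we condition on $\mathcal R_\tau$ and use \eqref{lines} and \eqref{Q}. On $\{\tau>J\}$ we use \eqref{late}. This bounds the left-hand side of \eqref{equi} by $\Delta_0(C_J\|k-k'\|_0+C_\eps\eta^J)$. Taking the infimum over $J$ proves \eqref{equi}.

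By \eqref{late} and \eqref{lines}, $\Ps(Y_a=k\,|\,\mathcal R_0)\le C_\eps\Delta_0$. This is the first bound in \eqref{upper}. If $R_0\ge2L$, apply \eqref{lines} to $L$ of the $0$-lines. The others must have total size at most $|k|$. By Lemma~\ref{L.mom}, a $0$-line $S$ satisfies $\Es e^{-|S|/N}\le\eta$. So in all cases
\[
\Ps(Y_a=k\,|\,\mathcal R_0)\le C_\eps\Delta_0\,e^{|k|/N}\eta^{R_0}.
\]
Finally $\Es_\ell\,\eta^{R_0}\le e^{-c|\ell|}$, since each ancestor survives with probability at least $c$.
\end{proof}

\begin{lemma}[\textbf{A lower bound}]\label{L.low}
For every $A>0$ there is $L_A$ such that
\[
\Ps_\ell(Y_a=k)\ge c\,|\ell|^{-d/2}\Delta_0\qquad\text{if }\ |\ell|\ge L_A\ \text{ and }\ \|k-\ell M_{0,a}\|_0\le A .
\]
\end{lemma}

\begin{proof}
Split the ancestors into $L$ groups $\ell^{(1)},\dots,\ell^{(L)}$ of almost equal size. Let $F$ be the event that every group has descendants at time $a$. Then $\Ps_\ell(F^c)\le Ce^{-c|\ell|}$, and
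\[
\psi(\theta):=\Es_\ell\big[e^{\ii Y_a\theta};F\big]=\prod_{m=1}^L\big(\varphi_0(\theta)^{\ell^{(m)}}-\pi_0^{\ell^{(m)}}\big).
\]
If $Q_0(\theta)>1$, Lemma~\ref{L.cf} bounds each factor by $C|\ell|e^{-c|\ell|}Q_0(\theta)^{-\beta}$. If $Q_0(\theta)\le1$, we use $\psi(\theta)=\varphi_0(\theta)^\ell+O(e^{-c|\ell|})$. Hence
\[
\Ps_\ell(Y_a=k,\,F)=(2\pi)^{-d}\int_{[-\pi,\pi]^d\cap\{Q_0\le1\}}e^{-\ii k\theta}\varphi_0(\theta)^\ell\,\mathrm d\theta+O\big(e^{-c|\ell|}\Delta_0\big).
\]
Substitute $\theta=(\Sigma_0^\ell)^{-1/2}\zeta$ and recall that $\Sigma_0^\ell\asymp|\ell|B_0$. The new domain contains a ball of radius $c|\ell|^{1/2}$. The integrand is bounded by $e^{-c|\zeta|^2}$, by Lemma~\ref{L.cf}. By \eqref{taylor} and the assumption on $k$, it tends to $e^{-|\zeta|^2/2}$ as $|\ell|\to\infty$, uniformly in $\sigma$ and $k$. So the right-hand side equals $(1+o(1))\det(2\pi\Sigma_0^\ell)^{-1/2}$.
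\end{proof}

We shall apply the lemma with $\ell=\lfloor\kappa\rfloor$ (coordinatewise) and $|k-\kappa M_{0,a}|\le d$, for a row $\kappa\ge0$. By \eqref{Q}, one constant $A$ then serves for all $\kappa$ and all environments.

\subsection{A local limit theorem in a varying environment}
Consider a sequence of admissible environments with $a\to\infty$, together with rows $\kappa>0$ and $d\times d$ matrices $G$ such that $G^\top B_0G\asymp\Id$. We suppress the index of the sequence. Suppose that, for every $j$,
\begin{equation}\label{conv}
\kappa\to\bar\kappa>0,\qquad\sigma_j\to\bar\sigma_j,\qquad M_{j,a}G\to A_j,\qquad G^\top\Sigma_0^\kappa G\to\Gamma_0 .
\end{equation}
If $\kappa$ stays in a compact subset of $(0,\infty)^d$, this holds along a subsequence, by \eqref{Q} and \eqref{cov}. Define $\bar Y$ and $\bar\kappa^{(j)}$ as in Section~\ref{SS.dir}, and put $\kappa^{(j)}:=\kappa M_{0,j}$. By \eqref{cov},
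\begin{equation}\label{Gamma}
\Gamma:=\Gamma_0-\sum_{j\ge0}A_{j+1}^\top V(\bar\kappa^{(j)},\bar\sigma_j)A_{j+1}=\lim_{h\to\infty}\lim_{a\to\infty}G^\top\Sigma_h^{\kappa^{(h)}}G\ \ge0 .
\end{equation}

\begin{proposition}[\textbf{Limit laws}]\label{P.lim}
Fix $\ell\ne0$ and assume \eqref{conv}.

\textup{(a)} The limits \eqref{XW} exist in $L^2$. Under $\Ps_\ell$, the vector $Y_aG$ converges in law to $\bar X+\bar W^{1/2}\mathcal N\,\Gamma^{1/2}$.

\textup{(b)} Let $k\in\ZZ^d$ with $|k|\ge\eps N$ and $kG\to y$. Then the limit law has a continuous density $\bar g_\ell$ near $y$, and $|\det G|^{-1}\Ps_\ell(Y_a=k)\to\bar g_\ell(y)$.
\end{proposition}

\begin{proof}
(a) Bars refer to the limiting environment. We have $A_j=M(\bar\sigma_j)A_{j+1}$. Fatou's lemma and $G^\top B_0G\le C\,\Id$ give $\sum_j\bar N_{0,j}\|A_{j+1}\|^2<\infty$. So $\bar Y_jA_j$ is an $L^2$-bounded martingale.

For a fixed row $y\ge0$ and fixed $h$, consider the ratios $(y\bar M_{h,j})_i/\bar\kappa^{(j)}_i$. Their minimum over $i$ increases in $j$ and their maximum decreases. By Birkhoff's theorem they have a common limit. Moreover, \eqref{mart} gives
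\[
\Es_\ell\big|\bar Y_j-\bar Y_h\bar M_{h,j}\big|^2\le C|\ell|\,\bar N_{0,j}^2/\bar N_{0,h}.
\]
Hence the ratios $\bar Y_{j,i}/\bar\kappa_i^{(j)}$ converge in $L^2$ to a limit $\bar W$ which does not depend on $i$.

Fix $\theta$. By \eqref{Q}, $Q_h(G\theta)=O(1/N_{0,h})$. So for large $h$, \eqref{taylor} yields
\[
\Es\big(e^{\ii Y_aG\theta}\,\big|\,Y_h\big)=\exp\Big[\ii Y_hM_{h,a}G\theta-\tfrac12\theta^\top G^\top\Sigma_h^{Y_h}G\theta+O\big(|Y_h|N_{0,h}^{-3/2}\big)\Big].
\]
For fixed $h$, the law of $Y_h$ converges to that of $\bar Y_h$. Put $w:=|Y_h|/|\kappa^{(h)}|$ and fix $\delta>0$. The event $\{(w-\delta)\kappa^{(h)}\le Y_h\le(w+\delta)\kappa^{(h)}\}$ has probability tending to one as first $a\to\infty$ and then $h\to\infty$. Since $\Sigma_h^y$ is linear and monotone in $y$, on this event
\[
G^\top\Sigma_h^{Y_h}G=w\,G^\top\Sigma_h^{\kappa^{(h)}}G+O(\delta).
\]
Let $a\to\infty$, $h\to\infty$ and $\delta\to0$, in this order. The conditional characteristic functions are bounded by one. Using \eqref{Gamma}, we get
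\[
\Es_\ell\,e^{\ii Y_aG\theta}\to\Es_\ell\exp\big[\ii\bar X\theta-\tfrac12\bar W\theta^\top\Gamma\theta\big].
\]

(b) The lattice $\ZZ^dG$ has covolume $|\det G|\asymp\Delta_0$. By \eqref{Q} its mesh is $O(N^{-1/2})$, and $|k'-k|\le CN\|k'-k\|_0\asymp N|(k'-k)G|$. So $|k'|\ge\eps N/2$ if $k'G$ lies in a small fixed ball around $y$. On this ball the functions $k'G\mapsto|\det G|^{-1}\Ps_\ell(Y_a=k')$ are uniformly bounded and equicontinuous, by Proposition~\ref{P.reg}. Every subsequence therefore has a further subsequence which converges uniformly to a continuous function. By (a), this function is a density of the limit law on the ball.
\end{proof}

\section{Proof of the main results}

\subsection{Normal deviations (proof of Theorem~\ref{T1})}
Take $\sigma_j\equiv0$, so that $Y_j=Z_{rj}$. Put $\kappa:=v$ and
\[
G:=\big(U_+M_+^{-ra},\ U_-(\rho^{ra}S_{ra})^{-1/2}\big),\qquad|\det G|=c_{ra}^{-1}.
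\]

\step{1}{The limit law}
Since $MU_\pm=U_\pm M_\pm$, we have $Q_0(U_+\theta_++U_-\theta_-)\asymp Q_0(U_+\theta_+)+Q_0(U_-\theta_-)$. The spectral radius of $\sqrt\rho\,M_+^{-1}$ is less than one, so
\[
Q_0(U_+M_+^{-ra}\theta_+)\asymp\sum_{j<a}\rho^{rj}\big|M_+^{-r(j+1)}\theta_+\big|^2\asymp|\theta_+|^2 .
\]
Also $U_-^\top B_0U_-\asymp U_-^\top\Sigma_0^vU_-=\rho^{ra}S_{ra}$. Hence $G^\top B_0G\asymp\Id$.

Pass to a subsequence along which \eqref{conv} holds. Then $A_j=(U_+M_+^{-rj},\,U_-A_j')$, where $A_j'=M_-^rA_{j+1}'$ and $\sum_j\rho^{rj}\|A_j'\|^2<\infty$. The columns of $A_j'$ lie in the range of every power of $M_-$. On this subspace $M_-$ is invertible, and all eigenvalues of $\sqrt\rho\,M_-^{-1}$ have modulus at least one. As $(\sqrt\rho\,M_-^{-1})^{rj}A_0'=\rho^{rj/2}A_j'\to0$, all $A_j'$ vanish.

This has two consequences. First, $S_{r(a+1)}-S_{ra}=\rho^{-ra}(M_-^{ra})^\top S_rM_-^{ra}$, so $A_0'=0$ implies
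\begin{equation}\label{S}
S_{ra}\le S_n\le(1+o(1))S_{ra},\qquad ra\le n\le r(a+1).
\end{equation}
Second, in \eqref{Gamma} the lower diagonal block of $\Gamma$ is the identity. The upper one is zero, being $O(\sum_{j\ge h}\rho^{rj}\|M_+^{-rj}\|^2)$ for every $h$. Since $\Gamma\ge0$, we get $\Gamma=\operatorname{diag}(0,\Id)$. Thus $Z_{ra}G$ converges in law to $(X,W^{1/2}\mathcal N')$ along the full sequence, where $\mathcal N'$ is standard normal and independent of $X$.

\step{2}{Local convergence}
The first coordinate of $kG$ is $\rho^{-ra}ku$. By Proposition~\ref{P.lim}(b), the limit law has a continuous density $F_\ell(y,z)$ on $\{y_1>0\}$. By Step~$1^\circ$ it has the form $F_\ell(y,z)=g_\ell(y)\nn(z;y_1\Id)$, where $g_\ell$ is a continuous density of $X$. Passing to the limit in Proposition~\ref{P.reg} shows that $F_\ell$ is bounded and uniformly continuous on $\{y_1\ge\eps\}$, uniformly in $\ell$. It also shows that
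\begin{equation}\label{gbound}
g_\ell(y)\le Ce^{-c|\ell|}\quad\text{on each compact subset of }\{y_1>0\}.
\end{equation}

We claim that $c_{ra}\PP_\ell(Z_{ra}=k)-F_\ell(kG)\to0$ along every sequence with $ku\ge\eps\rho^{ra}$. If $kG$ stays bounded, this is Proposition~\ref{P.lim}(b). If $|kG|\to\infty$, both terms tend to zero. Otherwise equicontinuity would put a fixed positive mass into balls escaping to infinity, in contradiction to tightness. This proves the theorem for $n=ra$.

\step{3}{General $n$}
Put $g_0:=0$. Conditioning on $Z_j$ gives
\begin{equation}\label{selfsim}
g_\ell(y)=|\det M_+|^j\sum_{\ell'}\PP_\ell(Z_j=\ell')\,g_{\ell'}(yM_+^j),\qquad y_1>0 .
\end{equation}
This holds at every point, because the series converges locally uniformly by \eqref{gbound}. For $n=ra+j$ with $0\le j<r$, we condition on $Z_j$ and apply Step~$2^\circ$ to each value $\ell'$. The bounds are uniform in $\ell'$, so dominated convergence and \eqref{selfsim} give the assertion with $S_{ra}$ in place of $S_n$. By \eqref{S} this difference is immaterial, since each $F_{\ell'}$ is uniformly continuous and vanishes at infinity on $\{y_1\ge\eps\}$.\hfill$\square$

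\subsection{The set $K$ (proof of Proposition~\ref{P.K})}
Each $\Lambda^j$ is monotone, convex and lower semicontinuous. So $K$ is convex, it contains all $t\le0$, and $t'\le t\in K$ implies $t'\in K$. In particular, outer normals are non-negative, and $t$ is an interior point if $t<t'$ for some $t'\in K$. Clearly $K=\Lambda^{-1}(K)$.

By (S) there is $C_0$ with
\begin{equation}\label{C0}
\Lambda_i(t)\ge\max_l t_{(l)}-C_0\qquad\text{for all }i,
\end{equation}
where $t_{(l)}$ are the coordinates of $t$. By Jensen's inequality, $\Lambda^j(t)\ge M^{rj}t$, so no $t>0$ belongs to $K$. Hence $t\le C_0\one$ on $K$, and $K=\{t:\Lambda^j(t)\le C_0\one\text{ for all }j\}$ is closed. It lies in the open domain of $\Lambda$.

\step{1}{Propagation of normals}
Let $\kappa_0$ be an outer normal at $t\in\partial K$. The convex set $\{\Lambda(t)+M(t)\theta:\kappa_0\theta>0\}$ does not meet the interior of $K$. Indeed, suppose that one of its points were interior. By convexity, $\Lambda(t)+\eps M(t)\theta$ would have distance at least $c\eps$ from $K^c$. So $\Lambda(t+\eps\theta)\in K$, and hence $t+\eps\theta\in K$, for small $\eps>0$. This contradicts $\kappa_0\theta>0$.

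By separation there is $\kappa_1\ne0$ such that
\[
\kappa_1z\le\kappa_1\big(\Lambda(t)+M(t)\theta\big)\qquad\text{for all }z\in K\text{ and }\kappa_0\theta\ge0 .
\]
Taking $\theta=0$ shows that $\Lambda(t)\in\partial K$, with outer normal $\kappa_1\ge0$. Taking $z=\Lambda(t)$ shows that $\kappa_1M(t)$ is a non-negative multiple of $\kappa_0$. It is not zero, because $M(t)$ has positive entries. After rescaling and iterating we have \eqref{kappa}.

A boundary point has a non-negative coordinate. So \eqref{C0} gives $t_j\in[-C_0,C_0]^d$ for $j\ge1$. Since $\kappa_0=\kappa_jM(t_{j-1})\cdots M(t_0)$ for every $j$, Birkhoff's theorem shows that $t_0$ determines the direction of $\kappa_0$. Thus normals are unique up to a factor, and the $\kappa_j$ are unique.

\step{2}{Decay of the normals}
Since $\Lambda(-\eps u)=-\eps\rho^ru+o(\eps)$, there is $s<0$ with $\Lambda(s)<s$. Put $h_j:=\kappa_j(t_j-s)$. As $0\in K$, we have $\kappa_jt_j\ge0$, and so $h_j\asymp|\kappa_j|$. Convexity gives $M(t_j)(t_j-s)\ge t_{j+1}-\Lambda(s)$. Multiplying by $\kappa_{j+1}$, we get
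\[
h_j\ge h_{j+1}+\kappa_{j+1}\big(s-\Lambda(s)\big)\ge(1+c)h_{j+1}.
\]
This completes the proof of (a) and (b).

\step{3}{The maximizer}
For $k>0$ the set $\{t\in K:kt\ge0\}$ is compact, so a maximizer exists. By (A2), each $\Lambda_i$ is strictly convex. If $t\ne t'$ are in $K$, then $\Lambda(\frac{t+t'}2)<\frac12(\Lambda(t)+\Lambda(t'))\in K$. So $\Lambda(\frac{t+t'}2)$, and with it $\frac{t+t'}2$, is interior. This gives uniqueness. In particular $I(k)=0$ if and only if $t(k)=0$. Finally, $0\in\partial K$ is a fixed point, so by \eqref{kappa} its normal is the left Perron vector $v$ of $M(0)=M^r$.\hfill$\square$

\medskip
Note that $t(k)$ stays in a compact set for $k\in\mathcal C\setminus\{0\}$. By \eqref{kappa}, the sum of the entries of $M(t_{j+l-1})\cdots M(t_j)$ is of order $|\kappa_j|/|\kappa_{j+l}|$. Hence \emph{reversed boundary orbits are admissible environments}, uniformly for $t_0$ in a compact set.

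\subsection{The initial generations}
From now on we assume (S). For $q=0$, the convergence in the next lemma goes back to \cite{AV}.

\begin{lemma}[\textbf{Schr\"oder limit}]\label{L.Schr}
The matrix $Df(q)$ is primitive, $0<\gamma<1$, and $\gamma^{-n}(f_n(s)-q)$ converges to a function $b\,\mathsf S(s)$, locally uniformly in the open unit polydisc. In particular \eqref{nu} holds, with $\nu_k$ the coefficients of the scalar function $\mathsf S$. Moreover,
\begin{equation}\label{inv}
\sum_{\ell\ne0}\nu_\ell\,\PP_\ell(Z_1=k)=\gamma\nu_k\qquad(k\ne0),
\end{equation}
and $\nu_\ell>0$ for all $\ell\in\ZZ_+^d$ with $|\ell|$ large enough.
\end{lemma}

\begin{proof}
The $(i,j)$ entry of $Df(q)^r=Df_r(q)$ is at least $\PP_i(Z_r=e_j)>0$. By \eqref{small}, $x_n:=f_n(s)-q\to0$ locally uniformly in the polydisc, which contains $q$. So $Df(q)^n\to0$ and $\gamma<1$.

From $x_{n+1}=Df(q)x_n+O(|x_n|^2)$ we get $x_n=O(\gamma_1^n)$ for every $\gamma_1>\gamma$. Choose $\gamma_1^2<\gamma$. Then
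\[
\gamma^{-n}x_n=\gamma^{-n}Df(q)^nx_0+\sum_{j<n}\gamma^{-n}Df(q)^{n-1-j}\,O(\gamma_1^{2j})
\]
converges to a multiple of $b$, by the Perron--Frobenius theorem. Clearly $\mathsf S(f(s))=\gamma\mathsf S(s)$, and comparing coefficients gives \eqref{inv}.

Differentiating the limit at $q$ shows that $\nabla\mathsf S(q)$ is a positive left Perron vector. So $\nu_\ell\,\ell_1\,q^{\ell-e_1}>0$ for some $\ell$. From this $\ell$ the process can reach each $e_j$, since all but one ancestor can die out. By \eqref{inv}, $\nu$ is positive at each $e_j$ and at all states accessible from them.

By (S), a population can be turned into any other of the same size. Hence its size can also be changed by $|\xi|-1$, for every $\xi$ in the support of $Z_r$ under some $\PP_i$. These increments have greatest common divisor one by (A2), and some of them are positive. So all sufficiently large populations are accessible.
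\end{proof}

\begin{lemma}[\textbf{Summation over ancestors}]\label{L.sum}
Let $m\to\infty$ and $t\to\bar t$, where either $t\equiv0$, or \textup{(C)} holds and $t\in\partial K$. Let $x_\ell\to\bar x_\ell$ for each $\ell\ne0$, with $0\le x_\ell\le Ce^{-c|\ell|}$. Then both
\[
b_i^{-1}\gamma^{-m}\sum_{\ell\ne0}\PP_i(Z_m=\ell)\,e^{\ell t}x_\ell\qquad\text{and}\qquad\sum_{\ell\ne0}\nu_\ell\,e^{\ell t}x_\ell
\]
converge to $\sum_{\ell\ne0}\nu_\ell\,e^{\ell\bar t}\,\bar x_\ell<\infty$.
\end{lemma}

\begin{proof}
Put $\delta:=c/2$. It suffices to show that, uniformly in $t$,
\begin{equation}\label{tail}
\EE_i\big[e^{Z_m(t-\delta\one)};Z_m\ne0\big]=O(\gamma^m).
\end{equation}
Indeed, Fatou's lemma then bounds $\sum_{\ell\neq0}\nu_\ell e^{\ell(t-\delta\one)}$ as well. So the terms with $|\ell|>J$ contribute $O(e^{-\delta J})$ to both sums, and \eqref{nu} applies to the other terms.

By \eqref{cramer} and \eqref{small}, applied to the reversed orbit of $t$, the left-hand side of \eqref{tail} is at most $C\eta^j$ for $m=rj$. Since $f_{rj}(0)\le q<\one$, there are $j_0$ and $z<1$, independent of $t$, with $f_{rj_0}(e^{t-\delta\one})\le z\one$. For $m\ge rj_0$ the left-hand side of \eqref{tail} is therefore at most the $i$-th coordinate of $f_{m-rj_0}(z\one)-f_m(0)$. This is $O(\gamma^m)$ by Lemma~\ref{L.Schr}.
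\end{proof}

\subsection{Perron direction (proof of Theorem~\ref{T2})}
Put $g_\nu:=\sum_{\ell\ne0}\nu_\ell g_\ell$.

\step{1}{Positivity of $g_\nu$}
By \eqref{selfsim} and \eqref{inv}, $g_\nu(y)=(\gamma|\det M_+|)^jg_\nu(yM_+^j)$. Fix $y$ with $y_1>0$, and put $\kappa:=(y,0)U^{-1}M^j$. Then $\kappa U=(yM_+^j,0)$, and $\kappa=\rho^j(y_1v+o(1))$ as $j\to\infty$. Fix $j$ so large that $\ell:=\lfloor\kappa\rfloor$ has $\nu_\ell>0$ and Lemma~\ref{L.low} applies. For $k:=\lfloor\kappa M^{ra}\rfloor$ that lemma gives
\[
\liminf_{a\to\infty}\,c_{ra}\,\PP_\ell(Z_{ra}=k)>0 .
\]
By Theorem~\ref{T1} this means that $g_\ell(yM_+^j)>0$. Hence $g_\nu(y)>0$.

\step{2}{Conclusion}
Put $a:=\lfloor m/r\rfloor$ and take $G$ as in the proof of Theorem~\ref{T1}. Then $n-ra\to\infty$ and $|k|\asymp\rho^{ra}$. By \eqref{S} the vector $kG$ is bounded, and we may suppose that $kG\to(y,z)$ with $y_1\ge1$. By the Markov property, \eqref{selfsim} and \eqref{inv},
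\begin{align*}
\PP_i(Z_n=k)&=\sum_\ell\PP_i(Z_{n-ra}=\ell)\,\PP_\ell(Z_{ra}=k),\\
|\det M_+|^{-n}g_i(kU_+M_+^{-n})&=\sum_\ell\PP_i(Z_{n-ra}=\ell)\,|\det M_+|^{-ra}g_\ell(kU_+M_+^{-ra}),\\
b_i\gamma^n\nu_k&=b_i\gamma^{n-ra}\sum_\ell\nu_\ell\,\PP_\ell(Z_{ra}=k).
\end{align*}
Multiply the second line by $\nn(kU_-;(ku)S_m)$, and all three lines by $c_{ra}b_i^{-1}\gamma^{ra-n}$. Apply Lemma~\ref{L.sum} with $t\equiv0$. Its bounds are provided by \eqref{upper} and \eqref{gbound}, and its limits by Theorem~\ref{T1} and \eqref{S}. All three expressions converge to $g_\nu(y)\nn(z;y_1\Id)$, which is positive by Step~$1^\circ$.\hfill$\square$

\subsection{Arbitrary direction (proof of Theorem~\ref{T3})}
Take the admissible environment $\sigma_j:=t_{a-1-j}$, $0\le j<a$, and put $\kappa:=\kappa_a$. By the definition of $a$ and \eqref{kappa}, $\kappa$ stays in a compact subset of $(0,\infty)^d$. Moreover,
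\[
M_{j,a}=D_{a-j},\qquad\kappa M_{0,j}=\kappa_{a-j},\qquad\Sigma_0^\kappa=\Sigma(k)\asymp B_0 .
\]
In particular $k=\kappa M_{0,a}$ and $|k|\asymp N$. Thus $k$ lies exactly on the mean of the transformed process, started from the fractional population $\kappa$. Formula \eqref{cramer} becomes
\begin{equation}\label{cramer2}
\PP_\ell(Z_{ra}=k)=e^{\ell t_a-I(k)}\,\Ps_\ell(Y_a=k).
\end{equation}

\step{1}{Convergence along subsequences}
Let $G$ be any matrices with $G^\top\Sigma(k)G\asymp\Id$, and pass to a subsequence satisfying \eqref{conv}. Then $t_a\to\Lambda(\bar\sigma_0)$ and $kG\to\bar\kappa A_0$. Put $x_\ell:=|\det G|^{-1}\Ps_\ell(Y_a=k)$. By \eqref{upper}, $x_\ell\le Ce^{-c|\ell|}$. By Proposition~\ref{P.lim}(b), $x_\ell\to\bar g_\ell(\bar\kappa A_0)$.

Insert \eqref{cramer2} into the first and third identities in Step~$2^\circ$ of the previous proof. Lemma~\ref{L.sum} then shows that both $b_i^{-1}\gamma^{-n}\PP_i(Z_n=k)$ and $\nu_k$ equal
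\begin{equation}\label{main}
\gamma^{-ra}e^{-I(k)}|\det G|\,\Big(\sum_{\ell\ne0}\nu_\ell\,e^{\ell\Lambda(\bar\sigma_0)}\,\bar g_\ell(\bar\kappa A_0)+o(1)\Big).
\end{equation}
For $G=\Sigma(k)^{-1/2}$ we have $\Gamma_0=\Id$, and \eqref{conv} is \eqref{phase}. This gives the limit of $\Phi(k)$. As every sequence has such a subsequence, $\Phi$ is bounded.

\step{2}{Lower bound}
By Proposition~\ref{P.K}(b), $|\kappa_{a-h}|\ge c\lambda_0^h$. Fix $h$ so large that $\ell:=\lfloor\kappa_{a-h}\rfloor$ has $\nu_\ell>0$ and Lemma~\ref{L.low} applies to it, for all large $k\in\mathcal C$. These $\ell$ range over a finite set. Since $k=\kappa_{a-h}M_{h,a}$, the lemma and \eqref{Q} give
\[
\Ps(Y_a=k\,|\,Y_h=\ell)\ge c|\ell|^{-d/2}\Delta_h\ge c'\Delta_0,
\]
with $c'>0$ independent of $k$. By \eqref{inv} and \eqref{cramer},
\[
\nu_k\ge\gamma^{-r(a-h)}\,\nu_\ell\,e^{\ell t_{a-h}-I(k)}\,\Ps(Y_a=k\,|\,Y_h=\ell).
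\]
Hence $\Phi$ is bounded away from zero, and the sum in \eqref{main} is positive. So $\PP_i(Z_n=k)\sim b_i\gamma^n\nu_k$ along a subsequence of every sequence, and therefore along the full sequence.\hfill$\square$

\subsection{Attracting fixed points (proof of Corollary~\ref{C1})}
Let $v_*$ be the left Perron vector of $M(t_*)$ with $v_*u_*=1$. By \eqref{kappa} it is the normal at $t_*$, and $\rho_*>1$ by Proposition~\ref{P.K}(b).

\step{1}{The orbit}
Since normals are unique, $\partial K$ is a $C^1$-hypersurface. Since maximizers are unique, $t(k)$ is continuous in $k$. In a suitable norm, $M(t_*)$ strictly contracts the tangent space $v_*^\perp$. So near $t_*$ the map $\Lambda$ contracts $\partial K$ towards $t_*$, and $M(t)$ contracts tangent vectors. Note that $D_j$ maps $k^\perp$ into the tangent space $\kappa_j^\perp$. By compactness we get, uniformly in $k\in\mathcal C\setminus\{0\}$,
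\[
|t_j-t_*|\le C\eta^j,\qquad|D_j\theta|\le C\eta^j|\theta|\quad(\theta\in k^\perp).
\]
Hence $\kappa_ju_*=\rho_*\kappa_{j+1}u_*(1+O(\eta^j))$. So $\chi(k)\asymp|k|$ exists, and
\[
x:=\kappa_au_*\sim\chi(k)\rho_*^{-a}.
\]
In particular, $n-ra\to\infty$ is equivalent to $|k|=o(\rho_*^{n/r})$. On $k^\perp$ the series $H(k)$ converges, $H(k)\asymp|k|\Id$, and $\Sigma(k)=(1+o(1))H(k)$.

\step{2}{The limit law}
Let $G:=(G_1,G_\perp)$, where $G_1:=x\,k^\top/|k^\top|^2$ and the columns of $G_\perp$ form an $H(k)$-orthonormal basis of $k^\perp$. Then
\[
|\det G|=x\,|k^\top|^{-1}\det H(k)^{-1/2},\qquad kG=(x,0).
\]
By \eqref{Q}, $Q_0(G_1)\le C$, and $Q_0(G\theta)\ge c|\kappa_aD_aG\theta|^2=cx^2\theta_1^2$. Together with $G_\perp^\top\Sigma(k)G_\perp\to\Id$, this gives $G^\top\Sigma(k)G\asymp\Id$.

Pass to a subsequence satisfying \eqref{conv}, with $x\to\bar x$. Then $\bar\sigma_j\equiv t_*$ and $\bar\kappa=\bar xv_*$. We have $D_{a-j}G_\perp\to0$. By Birkhoff's theorem the direction of $D_{a-j}G_1$ tends to that of $u_*$, and $\kappa_{a-j}D_{a-j}G_1=x$. So $A_j=(\rho_*^{-j}u_*,0)$. As in the proof of Theorem~\ref{T1}, $\Gamma=\operatorname{diag}(0,\Id)$.

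Now $\bar Y$ is the Galton--Watson process with offspring law $p^{t_*}$. It satisfies (A1) and (A2), and only its Perron root exceeds $\sqrt{\rho_*}$ in modulus. By Theorem~\ref{T1}, $W_*:=\lim_j\rho_*^{-j}\bar Y_ju_*$ has a continuous density $w_\ell$ on $(0,\infty)$. Since $\bar X=(W_*,0)$ and $\bar W=W_*/\bar x$, we get
\[
\bar g_\ell(\bar\kappa A_0)=(2\pi)^{-(d-1)/2}\,w_\ell(\bar x).
\]

\step{3}{The periodic function}
Put
\[
\Psi(y):=y^{1-\alpha_*}\sum_{\ell\ne0}\nu_\ell\,e^{\ell t_*}w_\ell(y),\qquad y>0 .
\]
This function is finite and continuous, by \eqref{gbound} for $\bar Y$ and Lemma~\ref{L.sum}. By \eqref{inv}, the measure $\nu_\ell e^{\ell t_*}$ is multiplied by $\gamma^r=\rho_*^{-\alpha_*}$ under one step of $\bar Y$. Together with \eqref{selfsim} for $\bar Y$, this gives $\Psi(\rho_*y)=\Psi(y)$. The argument of Step~$1^\circ$ in the proof of Theorem~\ref{T2} shows that $\Psi>0$. Thus \eqref{main} is equivalent to
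\[
\frac{(\rho_*^ax)^{\alpha_*}\,\Psi(x)\,e^{-I(k)}}{(2\pi)^{(d-1)/2}\,|k^\top|\,\sqrt{\det H(k)}}\,.
\]
Since $\rho_*^ax\sim\chi(k)$ and $\Psi(x)=\Psi(\rho_*^ax)\sim\Psi(\chi(k))$, the corollary follows.\hfill$\square$

\end{document}
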